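\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{pro}{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\CF}{{\cal F}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CR}{{\cal R}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of the Bodineau--Lefevere large deviation formulas for thermostated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Bodineau and Lefevere on chains of oscillators coupled to Langevin thermostats. First, we reduce their formula for the Donsker--Varadhan functional to the invariance of a linear space under translation by one of its elements. No growth condition on the forces is needed, and the density may vanish. Next, we show that biasing a harmonic ring by its current produces another harmonic ring. This gives the generating function of the current exactly, through one cubic equation per Fourier mode. Both of their asymptotic formulas follow by Taylor expansion.
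\end{abstract}

\section{Introduction}

For a reversible diffusion, the Donsker--Varadhan functional \cite{DV} is a Dirichlet form. Bodineau and Lefevere \cite{BL} found the corresponding statement for thermostated Hamiltonian chains. Under a generalized detailed balance relation, the functional splits into a Dirichlet form, a dynamical activity, and a term which breaks time reversal \cite[Proposition 2]{BL}. From this formula they derived two asymptotic expressions for the generating function of the current in a harmonic ring \cite[Proposition 5]{BL}. We prove both results by simpler arguments. Apart from calculus and basic integration theory, we use only It\^o's formula and Girsanov's theorem.

\medskip

The models are described in section \ref{sec:models}, and the general formula is proved in section \ref{sec:DV}. The proof in \cite{BL} substitutes $g=\sqrt{hf}$ in the variational problem, where $f$ is the density of the measure. It then symmetrizes with the adjoint generator and expands both second order operators. The resulting change in the class of test functions is only sketched. Ferr\'e and Stoltz \cite{FS} extended this method to general diffusions, with the invariant measure as reference. At a formal level, such decompositions are known to come from expanding a square; see Duong and Zimmer \cite{DZ}.

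We also complete a square, and the shift by $\log f$ is the idea of \cite{BL}. The simplification is to integrate by parts first, and then to retain from a test function only its momentum gradient and one real number. These pairs span a closed linear space, and the formula is a translation in that space. No second order operator is applied to $\sqrt f$ or $\log f$, and one cutoff estimate handles all the classes of test functions.

\medskip

Section \ref{sec:current} treats the harmonic ring. The route in \cite{BL} starts from a large deviation principle based on \cite{Wu} and restricts the variational problem to Gaussian measures. It solves a Poisson equation to evaluate the activity, optimizes over three parameters per mode, and uses a separate Hessian estimate for large systems. We replace these steps by one identity between quadratic forms.

Computing a principal eigenvalue directly is suggested in a remark of \cite{BL}. For linear dynamics, the standard way to do so is a change of drift determined by a matrix Riccati equation. The closest rigorous work is that of Jak\v si\'c, Pillet and Shirikyan \cite{JPS}; see also \cite{CT,dBT,KSD}. Here we write the new drift down explicitly, so no theory of Riccati equations is required.

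\section{Models}
\label{sec:models}

\subsection{Thermostated dynamics}

We consider positions and momenta $x=(q,p)\in\R^{2N}$ evolving by
\begin{equation}
dq_i=p_i\,dt,\qquad dp_i=-\gamma_ip_i\,dt+F_i(q)\,dt+\sqrt{2\gamma_iT_i}\,dw_i .
\label{dyn}
\end{equation}
Here $\gamma_i,T_i>0$, the $w_i$ are independent standard Brownian motions, and $F$ is continuous. The open and periodic chains of \cite{BL}, with Hamiltonian $H$, interaction potential $U$ and driving parameters $\theta_i$, correspond to
\[
F_i=-\partial_{q_i}H-\tfrac12T_i\big(\theta_{i-1}U'(q_{i-1}-q_i)+\theta_iU'(q_i-q_{i+1})\big).
\]
Section \ref{sec:DV} involves only the generator $L=L_S+L_A$, where
\[
L_S=\sum_i\gamma_i\big(T_i\partial_{p_i}^2-p_i\partial_{p_i}\big),\qquad
L_A=p\cdot\nabla_q+F\cdot\nabla_p .
\]
With $\Gamma(u,v)=2\sum_i\gamma_iT_i\,\partial_{p_i}u\,\partial_{p_i}v$, the chain rule reads
\begin{equation}
e^{-u}Le^u=Lu+\tfrac12\Gamma(u,u).
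\label{chain}
\end{equation}

\subsection{The generalized detailed balance}

Let $\Pi$ be the reversal of momenta, so that $\Pi L\Pi=L_S-L_A$. Let $\rho$ be a positive density, of class $C^1$ in $x$ and $C^2$ in $p$. The adjoint of $L$ with respect to $\rho$ is $L^*_\rho Y=\rho^{-1}L^\dagger(\rho Y)$, where $L^\dagger$ is the formal adjoint for Lebesgue measure. The hypothesis of \cite{BL} is that, for some function $\sigma$,
\begin{equation}
L^*_\rho=\Pi L\Pi+\sigma .
\label{gdb}
\end{equation}
No parity is required of $\rho$ or $\sigma$. By the Leibniz rule,
\[
L^*_\rho=L_S-L_A+2\sum_i\gamma_i\big(p_i+T_i\partial_{p_i}\log\rho\big)\partial_{p_i}+\rho^{-1}(L^\dagger\rho).
\]
Comparing the terms of order one, and then those of order zero, we see that (\ref{gdb}) amounts to
\begin{equation}
\partial_{p_i}\rho=-\frac{p_i}{T_i}\,\rho,\qquad L_A\rho=-\sigma\rho .
\label{gdb2}
\end{equation}

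\section{The large deviation functional}
\label{sec:DV}

For a probability measure $\mu$, the Donsker--Varadhan functional and the activity are
\begin{align}
I(\mu)&=\sup\Big\{-\av{Lg/g}_\mu\ :\ g\in C_b^\infty(\R^{2N}),\ g\ge1\Big\},
\label{defI}\\
K(\mu)&=-\inf\Big\{\tfrac18\av{\Gamma(W,W)}_\mu+\tfrac12\av{L_AW}_\mu\ :\ W\in C^\infty,\ \ W,|\nabla_pW|\in L^2(\mu)\Big\}.
\label{defK}
\end{align}
As is implicit in \cite{BL}, the averages must exist. Thus $Lg/g$, $L_AW$ and, below, $\sigma$ are taken to be $\mu$-integrable. For $\mu=f\rho$, we denote by
\[
D(\mu)=\tfrac12\av{\Gamma(\sqrt f,\sqrt f)}_\rho
\]
the Dirichlet form, which is written $-\langle f^{1/2}L_Sf^{1/2}\rangle_\rho$ in \cite{BL}. Functions in $C_b^\infty$ have bounded derivatives. The Appendix shows that $I$ is unchanged if only $g$ itself is required to be bounded.

\begin{pro}[{\cite[Proposition 2]{BL}}]
\label{pro:DV}
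Assume (\ref{gdb}). Let $\mu=f\rho$ be a probability measure with $f\in C^\infty$, $|\nabla_p\sqrt f|\in L^2(\rho)$ and $\sigma\in L^1(\mu)$. Then, as an identity in $[0,+\infty]$,
\begin{equation}
I(\mu)=D(\mu)+K(\mu)-\tfrac12\av{\sigma}_\mu .
\label{main}
\end{equation}
\end{pro}

\noindent{\it Proof.}
Put $\xi=\nabla_pf/f$ on $\{f>0\}$ and $\xi=0$ elsewhere. Since $f\ge0$, we have $\nabla_pf=f\xi$ everywhere. Equip $L^2(\mu;\R^N)$ with the scalar product $(\eta,\zeta)=2\sum_i\gamma_iT_i\av{\eta_i\zeta_i}_\mu$ and its norm $\|\cdot\|$. Then $D(\mu)=\frac18\|\xi\|^2<\infty$. By (\ref{gdb2}), for $Y\in C_c^\infty$,
\begin{equation}
\av{\partial_{p_i}Y}_\mu=\av{(p_i/T_i-\xi_i)\,Y}_\mu,
\qquad
\av{L_AY}_\rho=\av{\sigma Y}_\rho .
\label{ibp}
\end{equation}
Consider the closed linear space
\[
\CS=\overline{\big\{\big(\nabla_pW,\av{L_AW}_\mu\big):W\in C_c^\infty\big\}}\ \subset\ L^2(\mu;\R^N)\times\R .
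\]
We will show that
\begin{gather}
K(\mu)=-\inf_{(\eta,a)\in\CS}\big(\tfrac18\|\eta\|^2+\tfrac12a\big),
\label{KS}\\
I(\mu)=D(\mu)-\inf_{(\eta,a)\in\CS}\big(\tfrac18\|\eta-\xi\|^2+\tfrac12a\big),
\label{IS}\\
\big(\xi,\av{\sigma}_\mu\big)\in\CS .
\label{inS}
\end{gather}
Translating the variable in (\ref{IS}) by the element (\ref{inS}) then gives (\ref{main}).

\medskip
\noindent{\bf Proof of (\ref{KS}):}
Fix a smooth $\chi:\R^N\to[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Set
\[
\chi_n(q,p)=\chi(q/n)\,\chi(p/R_n),\qquad R_n=n\Big(1+\sup_{|q|\le2n}|F(q)|\Big).
\]
Then $\chi_n\to1$ pointwise and, whatever the growth of $F$,
\begin{equation}
|\nabla_p\chi_n|\le c/n,\qquad |L_A\chi_n|\le c\,(1+|p|)/n .
\label{cut}
\end{equation}
Taking $Y=\chi_n^2p_i$ in (\ref{ibp}) gives $\langle\chi_n^2p_i^2\rangle_\mu\le T_i+c\langle\chi_n^2p_i^2\rangle_\mu^{1/2}$, with $c$ independent of $n$. By Fatou's lemma $|p|\in L^2(\mu)$, so $L_A\chi_n\to0$ in $L^2(\mu)$. The test functions $\chi_nW$ therefore show that, for smooth $W$ with $W,|\nabla_pW|\in L^2(\mu)$,
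\begin{equation}
\av{\chi_nL_AW}_\mu\to a\in\R\quad\Longrightarrow\quad(\nabla_pW,a)\in\CS .
\label{crit}
\end{equation}
In particular, the pair $(\nabla_pW,\av{L_AW}_\mu)$ lies in $\CS$ for each $W$ allowed in (\ref{defK}). These $W$ include $C_c^\infty$, so their pairs are dense in $\CS$. This proves (\ref{KS}).

\medskip
\noindent{\bf Proof of (\ref{IS}):}
Write $g=e^{W/2}$ in (\ref{defI}). Then $W$ and its derivatives are bounded, so $L_SW$ is integrable, and by (\ref{chain}) so is $L_AW$. Taking $Y=\chi_n\partial_{p_i}W$ in (\ref{ibp}) and letting $n\to\infty$ gives $\av{L_SW}_\mu=-\frac12(\xi,\nabla_pW)$. Hence
\begin{align*}
-\av{Lg/g}_\mu&=\tfrac14(\xi,\nabla_pW)-\tfrac18\|\nabla_pW\|^2-\tfrac12\av{L_AW}_\mu\\
&=D(\mu)-\tfrac18\|\nabla_pW-\xi\|^2-\tfrac12\av{L_AW}_\mu .
\end{align*}
These $W$ are allowed in (\ref{defK}), and they include $C_c^\infty$ up to additive constants. Their pairs are thus again dense in $\CS$.

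\medskip
\noindent{\bf Proof of (\ref{inS}):}
We truncate $\log f$. For $0<\eps<1$ and $y\ge0$, put
\[
W=\log\frac{f+\eps}{1+\eps f},\qquad
m_\eps(y)=\frac{y}{y+\eps}-\frac{\eps y}{1+\eps y},\qquad
\Phi_\eps(y)=\int_0^ym_\eps .
\]
Then $0\le m_\eps\le1$ and $0\le\Phi_\eps(f)\le f$. The function $W$ is smooth and bounded, with $\nabla_pW=m_\eps(f)\xi$ and $fL_AW=L_A\Phi_\eps(f)$. By (\ref{ibp}) with $Y=\chi_n\Phi_\eps(f)$,
\[
\av{\chi_nL_AW}_\mu=\av{\Phi_\eps(f)\,(\sigma\chi_n-L_A\chi_n)}_\rho\ \longrightarrow\ \av{\sigma\Phi_\eps(f)}_\rho .
\]
So $\big(m_\eps(f)\xi,\av{\sigma\Phi_\eps(f)}_\rho\big)\in\CS$ by (\ref{crit}). As $\eps\to0$, we have $m_\eps\to1$ on $(0,\infty)$ and $\Phi_\eps(f)\to f$. Dominated convergence gives (\ref{inS}). \hfill$\Box$

\section{Large deviations of the current}
\label{sec:current}

Fix $\gamma,T,\omega,\omega_0>0$. On the ring of $N$ sites, define
\[
(M_0q)_i=\omega_0^2q_i+\omega^2(2q_i-q_{i+1}-q_{i-1}),\qquad
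(Aq)_i=\frac{\omega^2}{2}(q_{i+1}-q_{i-1}).
\]
The asymmetric harmonic chain of \cite{Le,BL} has Hamiltonian $H=\frac12|p|^2+\frac12q\cdot M_0q$ and dynamics
\begin{equation}
dq=p\,dt,\qquad dp=-\Big(\gamma p+M_0q-\frac\tau TAq\Big)dt+\sqrt{2\gamma T}\,dw .
\label{ring}
\end{equation}
Its averaged current is
\[
J=\frac{\omega^2}{2N}\sum_i(q_{i+1}-q_i)(p_i+p_{i+1})=\frac1N\,p\cdot Aq .
\]
Let $P$ denote the law of $X_t=(q(t),p(t))$, started from any fixed point, as well as the corresponding expectation. The quantity to compute is
\begin{equation}
\CF^\tau_{\lambda,N}=\lim_{t\to\infty}\frac1t\log P\Big(\exp\Big(N\lambda\int_0^tJ(X_s)\,ds\Big)\Big).
\label{defF}
\end{equation}
On the Fourier vector $(e^{2\pi{\rm i}kj/N})_j$, the matrices $M_0$ and $A$ have eigenvalues $\omega_k^2$ and ${\rm i}a_k$, where
\[
\omega_k^2=\omega_0^2+4\omega^2\sin^2(\pi k/N),\qquad a_k=\omega^2\sin(2\pi k/N).
\]
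We write $r_0=\tau/T$ and $r=r_0+2\lambda T$.

\begin{pro}
\label{pro:ring}
There is $\eps_0>0$, independent of $N$, such that for $|\lambda|+|\tau|\le\eps_0$ the limit (\ref{defF}) exists and
\begin{equation}
\CF^\tau_{\lambda,N}=\frac\gamma2\sum_{k=1}^N\big(1-\sqrt{1-z_k}\big),
\label{exact}
\end{equation}
where $z_k$ is the root near $0$ of
\begin{equation}
\gamma^2\omega_k^2\,z-\frac{\gamma^4}{4}z^2=a_k^2\Big(\frac{r^2}{1-z}-r_0^2\Big).
\label{cubic}
\end{equation}
In particular:

\noindent(i) For $\tau=0$ and $\lambda\to0$,
\[
\CF^0_{\lambda,N}=\sum_{k=1}^N\left[\frac{T^2a_k^2}{\gamma\omega_k^2}\,\lambda^2
+T^4a_k^4\Big(\frac1{\gamma\omega_k^6}+\frac5{\gamma^3\omega_k^4}\Big)\lambda^4\right]+O(N\lambda^6).
\]

\noindent(ii) For $\lambda=\lambda'/N$ and $\tau=\tau'/N$, with $\lambda',\tau'\in\R$ fixed,
\[
\lim_{N\to\infty}N\CF^\tau_{\lambda,N}=\kappa\big(\lambda'\tau'+\lambda'^2T^2\big),\qquad
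\kappa=\frac1\gamma\int_{-1/2}^{1/2}\frac{\omega^4\sin^2(2\pi y)}{\omega_0^2+4\omega^2\sin^2(\pi y)}\,dy .
\]
\end{pro}

Statements (i) and (ii) are Proposition 5 of \cite{BL}, with a misprint corrected. The arXiv text has $\sin^2(2\pi k/N)$ in $\omega_k^2$, and accordingly in the denominator of $\kappa$, whereas its Hamiltonian gives $\sin^2(\pi k/N)$. The proof below works for any dispersion relation $\omega_k^2$ that is a positive, even, continuous function of $k/N\in\R/{\bf Z}$. It therefore covers the printed one too.

The variational expression for $\CF^\tau_{\lambda,N}$ used in \cite{BL} plays no part in the proof, and we recover it in the Appendix. Note also that (\ref{cubic}) depends on $r$ only through $r^2$. This is the Gallavotti--Cohen symmetry $\lambda\mapsto-\lambda-\tau/T^2$.

\bigskip
\noindent{\it Proof of Proposition \ref{pro:ring}.}
Let $\eps=|\lambda|+|\tau|$. The constants $c$ and the $O(\cdot)$ terms below do not depend on $k$ or $N$.

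At $r=r_0=0$, equation (\ref{cubic}) has the simple root $z=0$, because $\omega_k^2\ge\omega_0^2$. Its coefficients $(\omega_k^2,a_k^2)$ stay in a fixed compact set. For small $\eps$, the implicit function theorem thus gives a unique root $z_k$ near $0$, analytic in $(r^2,r_0^2)$ with uniform bounds. In particular $z_k=O(\eps^2)$, and $z_{-k}=z_k$ for indices modulo $N$. Let $Z$ be the real symmetric circulant matrix with eigenvalues $z_k$.

\medskip
\noindent{\bf A second harmonic ring:}
Let $G,M,C$ be commuting real matrices, with $G,M$ symmetric and $C$ antisymmetric. They represent friction, stiffness and driving. Put
\[
Q=\tfrac12p\cdot Gp+p\cdot(M-C)q+\tfrac12q\cdot GMq,\qquad b=\nabla_pQ=Gp+(M-C)q .
\]
Since $p\cdot\nabla_qQ=p\cdot Mp+p\cdot GMq$, we have
\begin{equation}
\tfrac12|b|^2-p\cdot\nabla_qQ=\tfrac12p\cdot(G^2-2M)p-p\cdot GCq+\tfrac12q\cdot(M^2-C^2)q .
\label{identity}
\end{equation}
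Write $Q_0,b_0$ for the functions attached to the triple $(\gamma,M_0,r_0A)$. The momentum drift in (\ref{ring}) is then $-b_0$. From now on, $Q$ and $b$ refer to
\[
G=\gamma(1-Z)^{1/2},\qquad M=M_0-\frac{\gamma^2}2Z,\qquad C=r(1-Z)^{-1/2}A .
\]
The two triples have the same $G^2-2M$. They also have the same $M^2-C^2$: this is exactly (\ref{cubic}). Their products $GC$ differ by $\gamma(r-r_0)A=2\gamma T\lambda A$.

Let $u=(Q_0-Q)/(2\gamma T)$, so that $2\gamma T\nabla_pu=b_0-b$. By (\ref{chain}) and (\ref{identity}),
\begin{equation}
e^{-u}Le^u=\gamma T\Delta_pu+p\cdot\nabla_qu+\frac{|b|^2-|b_0|^2}{4\gamma T}
=\Lambda-\lambda NJ ,
\label{eigen}
\end{equation}
where $\Lambda=\frac12{\rm tr}(\gamma-G)$ is the right side of (\ref{exact}).

\medskip
\noindent{\bf Proof of (\ref{exact}):}
Let $\tilde P$ be the law of the dynamics (\ref{ring}) with momentum drift $-b$ in place of $-b_0$. Under $P$, the process $\nabla_pu(X_t)$ is Gaussian, with locally bounded mean and covariance. Novikov's condition therefore holds on short time intervals, which suffices for Girsanov's theorem \cite[Theorem 3.5.1 and Corollary 3.5.14]{KS}. By It\^o's formula, the density of $\tilde P$ with respect to $P$ up to time $t$ is
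\[
\exp\Big(u(X_t)-u(X_0)-\int_0^t(e^{-u}Le^u)(X_s)\,ds\Big).
\]
Inserting (\ref{eigen}), we obtain
\begin{equation}
P\Big(\exp\Big(N\lambda\int_0^tJ(X_s)\,ds\Big)\Big)=e^{t\Lambda+u(X_0)}\;\tilde P\big(e^{-u(X_t)}\big).
\label{girsanov}
\end{equation}

It remains to bound the last factor. We use the usual modified energy of a damped oscillator (compare \cite{Wu,BL}),
\[
\Psi=\tfrac14|p|^2+\tfrac14|p+\gamma q|^2+\tfrac12q\cdot M_0q .
\]
Along $\dot q=p$, $\dot p=-\gamma p-M_0q$, it satisfies $\dot\Psi=-\gamma H$. Both $\Psi$ and $H$ are comparable to $|x|^2$, uniformly in $N$. The matrices $G-\gamma$, $M-M_0$, $C$ and $r_0A$ have operator norm $O(\eps)$. So for small $\eps$, we still have $\dot\Psi\le-c\Psi$ along $\dot q=p$, $\dot p=-b$. This linear flow thus decays exponentially, uniformly in $N$.

Consequently, under $\tilde P$ the Gaussian vector $X_t$ has a mean bounded in $t$, and a covariance bounded in operator norm uniformly in $t$ and $N$. Moreover $|u(x)|\le c\,\eps|x|^2$. For some $\eps_0$ independent of $N$ and all $\eps\le\eps_0$, the number $B=\sup_t\tilde P(e^{|u(X_t)|})$ is therefore finite. By Jensen's inequality, the last factor in (\ref{girsanov}) lies in $[1/B,B]$. This proves (\ref{exact}).

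\medskip
\noindent{\bf Proof of (i):}
For $\tau=0$, equation (\ref{cubic}) becomes
\[
z(1-z)\Big(1-\frac{\gamma^2z}{4\omega_k^2}\Big)=y_k,\qquad y_k=\frac{4T^2a_k^2\lambda^2}{\gamma^2\omega_k^2}.
\]
Hence $z_k=y_k+\big(1+\frac{\gamma^2}{4\omega_k^2}\big)y_k^2+O(\lambda^6)$. The $k$-th mode contributes to (\ref{exact}) the amount
\[
\frac\gamma4z_k+\frac\gamma{16}z_k^2+O(\lambda^6)
=\frac\gamma4y_k+\frac\gamma{16}\Big(5+\frac{\gamma^2}{\omega_k^2}\Big)y_k^2+O(\lambda^6).
\]
Summing over $k$ gives (i).

\medskip
\noindent{\bf Proof of (ii):}
By (\ref{cubic}), $z_k=a_k^2(r^2-r_0^2)/(\gamma^2\omega_k^2)+O(\eps^4)$. Since $r^2-r_0^2=4(\lambda\tau+\lambda^2T^2)$,
\[
\CF^\tau_{\lambda,N}=(\lambda\tau+\lambda^2T^2)\sum_{k=1}^N\frac{a_k^2}{\gamma\omega_k^2}+O(N\eps^4).
\]
In the scaling of (ii), $\eps=O(1/N)$. Also $\frac1N\sum_ka_k^2/(\gamma\omega_k^2)$ is a Riemann sum for $\kappa$, and the limit follows. \hfill$\Box$

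\section{Conclusion}

Formula (\ref{main}) holds because $(\nabla_p\log f,\av{\sigma}_\mu)$ is a limit of pairs coming from test functions. The potentials play no role, since a finite Dirichlet form already bounds the kinetic energy.

For the harmonic ring, Bodineau and Lefevere approximated the optimal measure by replacing $\tau$ with $\tau+2\lambda T^2$. This corresponds to setting $Z=0$ above. The correction $Z$ to the friction, stiffness and driving makes their choice exact. Like them, we work at small $\lambda$ and $\tau$; we have not determined the largest range in which (\ref{exact}) holds.

\section*{Appendix}

The two facts below connect our statements with the formulations in \cite{BL}. Neither is used in the proofs above. We write $\CR(v)=e^{-v}Le^v=Lv+\frac12\Gamma(v,v)$, and constants may now depend on $N$.

\medskip
\noindent{\bf The variational expression for the current.}
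For the dynamics (\ref{ring}), after decreasing $\eps_0$ if necessary,
\[
\CF^\tau_{\lambda,N}=\max\big\{\lambda N\av{J}_\mu-I(\mu)\ :\ I(\mu)<\infty\big\}.
\]

\noindent{\it Proof.}
Suppose $I(\mu)<\infty$. The decay estimate for $\Psi$ also holds for the drift $-b_0$. Hence a small positive multiple $v$ of $\Psi$ satisfies $-\CR(v)\ge c_1|x|^2-c_2$, with $c_1,c_2>0$. Let $h_n$ be smooth and concave, equal to the identity on $[0,n]$ and constant on $[n+1,\infty)$. Then $\CR(h_n(v))\le h_n'(v)\CR(v)$, so
\[
I(\mu)\ge c_1\av{h_n'(v)|x|^2}_\mu-c_2 .
\]
By Fatou's lemma, $\mu$ has finite second moments. The functions $u_n=\chi(q/n)\chi(p/n)u$ satisfy $|\CR(u_n)|\le c(1+|x|^2)$. Dominated convergence and (\ref{eigen}) give
\[
I(\mu)\ge-\av{\CR(u)}_\mu=\lambda N\av{J}_\mu-\Lambda .
\]
For equality, let $\tilde\mu$ be the stationary Gaussian measure of the second ring, whose generator is $\tilde L=L+\Gamma(u,\cdot)$. For $g=e^w$ as in (\ref{defI}),
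\[
\CR(w)=\CR(u)+\tilde L(w-u)+\tfrac12\Gamma(w-u,w-u).
\]
The middle term has zero $\tilde\mu$-average, because $w-u$ and its derivatives grow at most polynomially. The last term is nonnegative. Thus $I(\tilde\mu)\le-\av{\CR(u)}_{\tilde\mu}$. \hfill$\Box$

\medskip
\noindent{\bf Test functions with unbounded derivatives.}
Under the hypotheses of Proposition \ref{pro:DV}, every bounded smooth $g\ge1$ with $Lg/g\in L^1(\mu)$ satisfies $-\av{Lg/g}_\mu\le I(\mu)$.

\smallskip
\noindent{\it Proof.}
Let $v=\log g$. Since $\chi_n^2\le\chi_n$,
\[
\CR(\chi_nv)\le\chi_n\CR(v)+vL\chi_n+\tfrac12v^2\Gamma(\chi_n,\chi_n)+\Gamma(\chi_n,v)+\tfrac14\Gamma(\chi_n^2,v^2).
\]
By (\ref{ibp}), $\av{\Gamma(Y,h)}_\mu=-2\av{hL_SY}_\mu-(h\nabla_pY,\xi)$ for $Y\in C_c^\infty$ and smooth $h$. Apply this to the last two terms. The function $v$ is bounded, (\ref{cut}) holds, and likewise $|L_S\chi_n|\le c(1+|p|)/n$. So the last four terms have averages $O(1/n)$. Hence $I(\mu)\ge-\av{\chi_n\CR(v)}_\mu-O(1/n)$, and we let $n\to\infty$. \hfill$\Box$

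\begin{thebibliography}{99}

\bibitem{BL} T. Bodineau, R. Lefevere, Large deviations of lattice Hamiltonian dynamics coupled to stochastic thermostats, J. Stat. Phys. 133 (2008); arXiv:0802.1104. Proposition numbers refer to the arXiv text.

\bibitem{CT} R. Chetrite, H. Touchette, Variational and optimal control representations of conditioned and driven processes, J. Stat. Mech. (2015); arXiv:1506.05291.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, Comm. Pure Appl. Math. 28 (1975).

\bibitem{dBT} J. du Buisson, H. Touchette, Dynamical large deviations of linear diffusions, Phys. Rev. E 107 (2023); arXiv:2212.12022.

\bibitem{DZ} M. H. Duong, J. Zimmer, On decompositions of non-reversible processes, arXiv:2210.03666.

\bibitem{FS} G. Ferr\'e, G. Stoltz, Large deviations of empirical measures of diffusions in weighted topologies, Electron. J. Probab. 25 (2020); arXiv:1906.09411.

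\bibitem{JPS} V. Jak\v si\'c, C.-A. Pillet, A. Shirikyan, Entropic fluctuations in thermally driven harmonic networks, J. Stat. Phys. 166 (2017); arXiv:1606.01498.

\bibitem{KS} I. Karatzas, S. E. Shreve, {\it Brownian Motion and Stochastic Calculus}, 2nd ed., Springer (1991).

\bibitem{KSD} A. Kundu, S. Sabhapandit, A. Dhar, Large deviations of heat flow in harmonic chains, J. Stat. Mech. (2011); arXiv:1101.3669.

\bibitem{Le} R. Lefevere, On the local space-time structure of non-equilibrium steady states, J. Stat. Mech. (2007); arXiv:math-ph/0609049.

\bibitem{Wu} L. Wu, Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems, Stochastic Process. Appl. 91 (2001).

\end{thebibliography}

\end{document}
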